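\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{coro}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remx}[subsubsection]{Remark}
\newtheorem{exex}[subsubsection]{Example}
\newenvironment{rema}{\begin{remx}}{\hfill$\diamondsuit$\end{remx}}
\newenvironment{exem}{\begin{exex}}{\hfill$\diamondsuit$\end{exex}}

\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\bw}{{\bm w}}
\newcommand{\MdR}{\mathcal M^*_{\mathrm{dR}}}
\newcommand{\hmu}{\widehat\mu}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
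\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Sharp criteria for wild de Rham spaces]{Wild genus-zero de Rham spaces:\\ sharp criteria for flatness and quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The open part of a wild genus-zero de Rham space is a Hamiltonian reduction of a product of coadjoint orbits of truncated-current groups. Chaffe, Rembado and Yamakawa proved that the moment map is faithfully flat, and that the reduction can be quantized, if the fission sequences at the poles contain at least three maximal tori.

We give a necessary and sufficient condition for flatness, for every semisimple group and all untwisted semisimple formal types. If the fission sequences contain one maximal torus, we show that: (i) faithful flatness is equivalent to one explicit inequality for each node of the Dynkin diagram; and (ii) after a half-density correction, the quantum Hamiltonian reduction is always a flat deformation, even when the moment map is not flat. Both statements fail without a maximal torus.
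\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, main results, layout}

\subsection{Main aim}

Moduli spaces of meromorphic connections on the trivial $G$-bundle over $\mathbb P^1$ are Hamiltonian reductions, with the sum of the residues as moment map~\cite{Bo,HY,Ya}. Chaffe--Rembado--Yamakawa~\cite{CRY} quantize them under a sufficient condition for this map to be flat, and they leave aside the question of a necessary one (Rmk.~1.3.8 of op.~cit.). Our aim is to answer that question, and to carry the quantization beyond the range where the moment map is flat.

\subsection{More background}

Let $G$ be a connected complex semisimple group, with maximal torus $T$, root system $\Phi$ and Weyl group $W$. (The reductive case reduces to this one, cf.~\cite[\S~7.2]{CRY}.)

\subsubsection{}

At each point $a$ of a nonempty finite set $\bm a \subseteq \mathbb P^1$ choose an untwisted semisimple normal form
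\[
\mc A'_a = \sum_{j=0}^{s_a-1} A_{a,j}\,\varpi^{-j-1} d\varpi, \qquad A_{a,j} \in \mf t, \quad A_{a,s_a-1} \neq 0,
\]
with residue $\Lambda_a := A_{a,0}$. It is an element of the dual Lie algebra of $G^{(s_a)}$, where $H^{(s)} := H(\C[\varpi]/\varpi^s)$ for any algebraic group $H$. Its coadjoint orbit $\cO_a$ is a smooth affine symplectic variety~\cite[\S~3.2]{CRY}. The diagonal $G$-action on $\cO := \prod_a \cO_a$ has the moment map
\[
\mu \colon \cO \longrightarrow \g^* \simeq \g, \qquad (\mc A_a)_a \longmapsto \sum_a \Res(\mc A_a).
\]
Let $Y := \mu^{-1}(0)$ be the scheme-theoretic fibre, and set $\MdR := \Spec \C[Y]^G$.

The \emph{fission sequence} at $a$ is $G = L_{a,0} \supseteq L_{a,1} \supseteq \dots \supseteq L_{a,s_a}$, where $L_{a,i}$ is the centralizer of the $i$ top coefficients of $\mc A'_a$. Write
\[
\nu_a := \#\{\, i \geq 1 \mid L_{a,i} = T \,\}, \qquad \nu := \sum_a \nu_a, \qquad |D| := \sum_a s_a.
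\]

\subsubsection{}

An \emph{equivariant quantization} of $\cO$ consists of: (i) an $\hbar$-adically complete torsion-free $\C[[\hbar]]$-algebra $A$ deforming the Poisson algebra $\C[\cO]$; (ii) a lift of the $G$-action, rational modulo each power of $\hbar$; and (iii) an equivariant linear lift $\hmu \colon \g \to A$ of $\mu^*$, such that $[\hmu(z),f] = \hbar\, z.f$. Its \emph{quantum Hamiltonian reduction} is
\[
A_{\rm red} := A^G/(J \cap A^G), \qquad J := A\,\hmu(\g).
\]
The main theorem of~\cite{CRY} (Thm.~1.3.4 there) states that if $\nu \geq 3$, then $\mu$ is faithfully flat and $A_{\rm red}$ is a flat deformation quantization of $\MdR$. There $A$ is built from the $\ast$-products of~\cite{CFRW}.

Nonresonance and stability are used in~\cite{CRY} to interpret $\MdR$ as a set of isomorphism classes. We assume neither. Note that $\mu$ is smooth at stable points, so any obstruction to quantization sits at the other points of $Y$.

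\subsubsection{}

The closest earlier necessary and sufficient condition is Crawley-Boevey's, for quivers~\cite[Thm.~1.1]{CB}. Related dimension estimates for parabolic vector bundles are in~\cite{So}, and for general reductive groups in~\cite{Lo,HSS}. Root counts similar to ours govern sums of adjoint orbits of compact groups~\cite{Wr}. Our upper bound for fibre dimensions adapts the known proof that the null cone in a zero fibre is isotropic (cf.~\cite[Prop.~5]{TZ}). The converse statements use theorems of Gabber~\cite{Ga}, and of Vinberg and Knop~\cite{Vi,Kn}.

\subsection{Main results}

Fix a Borel subgroup containing $T$. The letter $Q$ always denotes a maximal proper parabolic subgroup containing it, i.e., a node of the Dynkin diagram. Let $L_Q \supseteq T$ be its Levi factor, $\mf u_Q$ the nilradical of its Lie algebra, and $\Phi_Q$ the set of roots of $\mf u_Q$.

\subsubsection{}

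For $\alpha \in \Phi$ let $d_a(\alpha)$ be the pole order of $\alpha(\mc A'_a)$. Equivalently, it is the number of indices $i$ such that $\alpha$ is not a root of $L_{a,i}$. Given $\bw = (w_a)_a \in W^{\bm a}$, define the \emph{parabolic Euler characteristics}
\[
\chi(Q,\bw) := \sum_{\alpha \in \Phi_Q} \Bigl( 2 - \sum_a d_a(w_a^{-1}\alpha) \Bigr), \qquad \chi_Q := \max_{\bw} \chi(Q,\bw).
\]
They only depend on the fission sequences. Consider also the subvariety
\[
\cO_{Q,\bw} := \prod_a L_Q^{(s_a)}.(w_a \mc A'_a) \subseteq \cO,
\]
made of principal parts with coefficients in the Levi subalgebra $\mf l_Q$.

\begin{theo}[cf.~\S~\ref{sec:exact}]\label{thm:exact}
Let $C \subseteq \g$ be a closed $G$-stable subset, e.g., $\g$ or $\{0\}$. Then $\mu$ is flat at all points of $\mu^{-1}(C)$ if and only if
\begin{equation}\label{eq:exact}
\chi(Q,\bw) < \dim\,[\xi,\mf u_Q] \qquad \text{for all } Q, \text{ all } \bw, \text{ and all } \xi \in C \cap \mu(\cO_{Q,\bw}).
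\end{equation}
\end{theo}

\subsubsection{}

No hypothesis on the formal types is made here. The next statement is purely numerical.

\begin{theo}[cf.~\S\S~\ref{sec:surj}--\ref{sec:converse}]\label{thm:numerical}
Consider the following conditions:
\begin{enumerate}
\item $\chi_Q < 0$ for all $Q$;
\item $\mu$ is faithfully flat;
\item $\mu$ is flat at some point of $Y$.
\end{enumerate}
Then $(1) \Rightarrow (2) \Rightarrow (3)$. If $\nu \geq 1$, the three conditions are equivalent.
\end{theo}

\subsubsection{}

Since $d_a(\alpha) \geq \nu_a$, one has $\chi_Q \leq (2-\nu)\dim \mf u_Q$, which recovers the case $\nu \geq 3$. But (1) requires no maximal torus. For instance, the following complements~\cite[Cor.~1.3.6]{CRY}, where all leading coefficients are regular.

\begin{coro}[cf.~\S~\ref{sec:large}]\label{cor:large}
If $G$ is simple of rank $r$ and $|D| \geq 2r+1$, then $\mu$ is faithfully flat, whatever the normal forms. The bound is optimal for $\SL_{r+1}$.
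\end{coro}

\subsubsection{}

For the quantization, one maximal torus is enough, with no inequality to check. This uses the \emph{half-density quantization} of $\cO$, defined in \S~\ref{sec:half} for all normal forms. It is again a completed tensor product of quantizations of the orbits $\cO_a$.

\begin{theo}[cf.~\S\S~\ref{sec:quantum}--\ref{sec:sharp}]\label{thm:quantum}
\leavevmode
\begin{enumerate}
\item If~\eqref{eq:exact} holds for $C = \{0\}$, then $A_{\rm red}$ is a flat deformation quantization of $\MdR$, for every equivariant quantization $A$.
\item If $\nu \geq 1$, then $\MdR$ is reduced, and the reduction of the half-density quantization is a flat deformation quantization of it.
\item The flatness in {\rm (2)} can fail if $\nu = 0$. For the $\ast$-products used in~\cite{CRY}, it can already fail if $\nu = 2$.
\end{enumerate}
\end{theo}

\begin{rema}\label{rmk:trace}
The trace of $\ad_\xi$ on $\mf u_Q$ is constant for $\xi \in \mu(\cO_{Q,\bw})$, being a Hamiltonian for the centre of $L_Q$, which acts trivially on $\cO_{Q,\bw}$. Its value is
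\[
\tau(Q,\bw) := \sum_{\alpha \in \Phi_Q} \sum_a \alpha(w_a\Lambda_a).
\]
So Thm.~\ref{thm:quantum}~(1) applies as soon as each pair $(Q,\bw)$ has $\chi(Q,\bw) < 0$ or $\tau(Q,\bw) \neq 0$. At the other extreme, if all $\Lambda_a$ vanish then $0 \in \mu(\cO_{Q,\bw})$ always, and conditions (1) and (2) of Thm.~\ref{thm:numerical} are equivalent even for $\nu = 0$.
\end{rema}

\begin{rema}
Two limitations remain when $\nu = 0$. First, Thm.~\ref{thm:exact} involves the sets $\mu(\cO_{Q,\bw})$, i.e., a weak additive Deligne--Simpson problem for $L_Q$ (cf.~\cite{Hi}), which we do not solve. No criterion in terms of fission sequences alone exists in that case (cf.~Exmp.~\ref{ex:minimal} and Rmk.~\ref{rmk:ds}). Second, if $\mu$ is not flat along $Y$, we do not decide whether some other equivariant quantization always has a flat reduction.
\end{rema}

\subsection{Layout}

In \S~\ref{sec:orbits} we describe torus-fixed loci in $\cO$, and present $\cO$ as a twisted cotangent bundle. Two general lemmas are in \S~\ref{sec:interlude}. The flatness criteria are proved in \S~\ref{sec:criteria}, and the quantization in \S~\ref{sec:quantum}. The counterexamples are in \S~\ref{sec:sharp}. Two combinatorial proofs are deferred to App.~\ref{sec:proofs}.

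\subsection{Conventions, terminology, etc.}

Everything is defined over $\C$. We identify $\g$ and its Levi subalgebras with their duals by the Killing form $(\cdot|\cdot)$. Stabilizers are written $G_x$ and $\g_x$, and a superscript $S$ denotes fixed points of a torus $S$. A morphism $M \to M'$ of smooth irreducible varieties is flat at a point if and only if its fibre has dimension $\dim M - \dim M'$ there; the dimension is never smaller. The image of the differential of a moment map at $x$ is the annihilator of $\g_x$.

\section{Fixed loci and polarizations}\label{sec:orbits}

\subsection{Fixed loci}

Let $S_Q$ be the identity component of the centre of $L_Q$, a one-dimensional torus.

\begin{lemm}\label{lem:fixed}
The connected components of $\cO^{S_Q}$ are the subvarieties $\cO_{Q,\bw}$ (with repetitions), and
\[
\tfrac12 \codim \cO_{Q,\bw} = 2\dim\mf u_Q - \chi(Q,\bw).
\]
\end{lemm}

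\begin{proof}
Work at one pole, and put $S = S_Q$. The stabilizer $H \subseteq G^{(s)}$ of $\mc A'$ contains $T^{(s)}$, and $T$ is a maximal torus of both $H$ and $G^{(s)}$. Suppose that $S$ fixes $g.\mc A'$. Multiplying $g$ on the right by an element of $H$, we arrange that $g^{-1}Sg \subseteq T$. Then $T$ and $gTg^{-1}$ are maximal tori of the centralizer $L_Q^{(s)}$ of $S$. Multiplying $g$ on the left by an element of $L_Q^{(s)}$, we arrange that $g$ lies in the normalizer $N_G(T)T^{(s)}$ of $T$.

So the fixed locus is the union of the orbits $L_Q^{(s)}.(w\mc A')$. Each one is open in it, as one sees by taking $S$-invariants in the surjection from the Lie algebra of $G^{(s)}$ to the tangent space. Finally, the root $\alpha$ has multiplicity $d(w^{-1}\alpha)$ in the tangent space at $w\mc A'$, and it is nonzero on $S$ exactly when $\pm\alpha \in \Phi_Q$.
\end{proof}

\subsection{Twisted cotangent bundles}

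Put $K_a := L_{a,s_a-1}$, so that $L_{a,s_a}$ is the centralizer of $\Lambda_a$ in $K_a$.

\subsubsection{}

We use the following description, from~\cite[Prop.~2.12]{HY} and~\cite[Cor.~3.2]{Ya}; see~\cite[\S\S~7.3, 8.4]{CRY} for this form. There is a $K_a$-module $V_a$, independent of $\Lambda_a$, and a $G$-equivariant symplectomorphism from $\cO_a$ to the Hamiltonian reduction of $T^*G \times T^*V_a$ by $K_a$ at the level $\Lambda_a$. Explicitly, if $\mu_{V_a}$ is the quadratic moment map of $T^*V_a$, then
\begin{equation}\label{eq:model}
\cO_a \simeq G \times^{L_{a,s_a}} \bigl\{ (\eta,v) \in \g^* \times T^*V_a \bigm| \eta|_{\mf k_a} - \mu_{V_a}(v) = \Lambda_a \bigr\},
\end{equation}
and the residue of $[g,\eta,v]$ is $\Ad_g \eta$.

Choose a parabolic subgroup $P_a \subseteq K_a$ with Levi factor $L_{a,s_a}$. Its unipotent radical acts simply transitively on $\Lambda_a + \mf p_a^\perp \subseteq \mf k_a^*$. Hence~\eqref{eq:model} is also the reduction of $T^*(G \times V_a)$ by $P_a$, at the character $\Lambda_a$ of $\mf p_a$. This makes $\cO$ a $G$-equivariant twisted cotangent bundle
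\[
\pi \colon \cO \longrightarrow X := \prod_a X_a, \qquad X_a := G \times^{P_a} V_a.
\]
In particular $\pi$ is a torsor under $T^*X$, with Lagrangian fibres.

For $x = ([g_a,v_a])_a \in X$ define a character of $\g_x$ by
\[
\lambda_x(z) := \sum_a \bigl(\Lambda_a \bigm| \Ad_{g_a}^{-1} z\bigr),
\]
noting that $\Ad_{g_a}^{-1} z \in \mf p_a$. Call $x$ \emph{unipotent} if $G_x$ contains no nontrivial torus. In that case $\lambda_x = 0$.

\begin{lemm}\label{lem:cotangent}
\leavevmode
\begin{enumerate}
\item The set $\pi^{-1}(x) \cap \mu^{-1}(\xi)$ is nonempty if and only if $\xi|_{\g_x} = \lambda_x$. It is then a torsor under the conormal space of $G.x$ at $x$.
\item If a general $x \in X$ is unipotent, with $\dim G_x = k$, then $Y$ is nonempty and $\dim Y \geq \dim\cO - \dim G + k$.
\item For a torus $S \subseteq G$ one has $\pi(\cO^S) = X^S$, and $\codim_{\pi(m)} X^S = \frac12 \codim_m \cO^S$.
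\end{enumerate}
\end{lemm}

\begin{proof}
The restriction of $\mu$ to $\pi^{-1}(x)$ is affine, and its linear part is the transpose of $\g \to T_xX$. Its values restrict to $\lambda_x$ on $\g_x$, because $\mu_{V_a}$ vanishes on the stabilizer of $v_a$ at all covectors based at $v_a$. This gives (1). In (2), the part of $Y$ above a dense open subset of $X$ has dimension $\dim X + (\dim X - \dim G + k)$. For (3), a torus acting affinely on an affine space has a fixed point, and $T_m\cO$ is an extension of $T_{\pi(m)}X$ by its dual.
\end{proof}

\section{Interlude: ranks and relations}\label{sec:interlude}

\subsection{The rank of the symplectic form}

Let $(N,\omega)$ be a smooth irreducible symplectic variety. For an irreducible constructible subset $Z \subseteq N$, denote by $2h(Z)$ the generic rank of $\omega$ on the smooth locus of $\overline Z$.

\begin{lemm}\label{lem:rank}
\leavevmode
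\begin{enumerate}
\item $\dim Z \leq \frac12 \dim N + h(Z)$, with equality if and only if $\overline Z$ is coisotropic.
\item If $Z' \subseteq \overline Z$, then $h(Z') \leq h(Z)$.
\end{enumerate}
Suppose further that $N$ is a Hamiltonian $G$-variety, equivariantly embedded as a locally closed subvariety of a $G$-module.
\begin{enumerate}
\setcounter{enumi}{2}
\item If the moment map vanishes on $Z$, then $h(G.Z) = h(Z)$.
\item If $\gamma$ is a cocharacter of $G$, and $p(z) := \lim_{t \to 0} \gamma(t).z$ exists in $N$ for all $z \in Z$, then $h(p(Z)) = h(Z)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For a general tangent space $E$ of $Z$ one has $\dim E - 2h(Z) = \dim(E \cap E^\perp) \leq \dim N - \dim E$.

(2) The form $\omega^{h(Z)+1}$ pulls back to zero on a resolution of $\overline Z$. Hence it vanishes on a subvariety of the resolution which dominates $Z'$, and so on $Z'$, by generic smoothness.

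(3) At a general $z \in Z$ the tangent space of $G.Z$ is $T_zZ + \g.z$. It lies in the kernel of the differential of the moment map, which is $(\g.z)^\perp$.

(4) We may assume that $Z$ is smooth and locally closed. The maps $z \mapsto \gamma(t).z$ extend to a morphism $\mathbb A^1 \times Z \to N$. The pullback of $\omega$ to $\{t\} \times Z$ equals $\omega|_Z$ for $t \neq 0$, hence also for $t = 0$. Thus $p^*\omega = \omega|_Z$.
\end{proof}

\subsection{Lifting relations}

Part (1) below is the standard reason why quantization commutes with reduction (cf.~\cite{Ho}).

\begin{lemm}\label{lem:lift}
Let $N$ be smooth, affine and symplectic. Let $\mu_1,\dots,\mu_d \in \C[N]$ satisfy $\{\mu_i,\mu_j\} = \sum_k c_{ij}^k \mu_k$, with constant coefficients, and suppose that each component of their zero locus has codimension $d$.
\begin{enumerate}
\item Let $A$ be a flat algebra over $\C[[\hbar]]$ or $\C[\hbar]/\hbar^2$, with $A/\hbar A = \C[N]$. Let $\hmu_i \in A$ be lifts with $[\hmu_i,\hmu_j] = \hbar\sum_k c_{ij}^k \hmu_k$, and put $J = \sum_i A\hmu_i$. Then $A/J$ is flat.
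\item Each component of the zero locus is coisotropic.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) We must show that $J \cap \hbar A = \hbar J$. Suppose that $\sum_i f_i\hmu_i \in \hbar A$. The Koszul complex of the $\mu_i$ is exact in positive degrees. So $f_i \equiv \sum_j f_{ij}\hmu_j$ modulo $\hbar$, with $f_{ij} = -f_{ji}$. Modulo $\hbar J$ we get $\sum_i f_i\hmu_i \equiv \frac12\sum_{i,j} f_{ij}[\hmu_j,\hmu_i] \equiv 0$.

(2) Apply (1) to $\C[N][\hbar]/\hbar^2$, with product $fg + \frac\hbar2\{f,g\}$ and $\hmu_i = \mu_i$. Gabber's theorem~\cite[Thm.~II]{Ga} states that if a finitely generated module over such an algebra is flat over $\C[\hbar]/\hbar^2$, then the radical of the annihilator of its reduction modulo $\hbar$ is closed under the Poisson bracket. For $A/J$, this is the ideal of the reduced zero locus.
\end{proof}

\section{Criteria for flatness}\label{sec:criteria}

\subsection{Arbitrary formal types}\label{sec:exact}

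Here we prove Thm.~\ref{thm:exact}.

\subsubsection{}

For an adjoint orbit $\Omega \subseteq \g$, consider the Hamiltonian $G$-variety $N := \cO \times (-\Omega)$, with moment map $\mu_N(m,\eta) = \mu(m) + \eta$. We identify $Y_\Omega := \mu_N^{-1}(0)$ with $\mu^{-1}(\Omega)$, which is a homogeneous bundle over $\Omega$. Thus $\mu$ is flat at $y \in Y_\Omega$ if and only if
\begin{equation}\label{eq:expected}
\dim_y Y_\Omega = \tfrac12\dim N + e, \qquad e := \tfrac12\dim N - \dim G.
\end{equation}
For $y \in Y_\Omega$ and a torus $S \subseteq G_y$, define the integer
\[
f(y,S) := \tfrac12\codim\,(T_yN)^S - \codim \g^S.
\]
Suppose that $y \in \cO_{Q,\bw}$, and put $\xi = \mu(y)$. The nontrivial $S_Q$-weight spaces of $T_\xi\Omega = [\xi,\g]$ have total dimension $2\dim\,[\xi,\mf u_Q]$. So Lem.~\ref{lem:fixed} gives
\begin{equation}\label{eq:f}
f(y,S_Q) = \dim\,[\xi,\mf u_Q] - \chi(Q,\bw).
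\end{equation}
By~\eqref{eq:f} and Lem.~\ref{lem:maximal} below, the theorem is equivalent to the following:

\begin{prop}\label{prop:tori}
The map $\mu$ is flat along $\mu^{-1}(C)$ if and only if $f(y,S) \geq \dim S$ for all orbits $\Omega \subseteq C$, all $y \in Y_\Omega$, and all tori $S \subseteq G_y$.
\end{prop}

\begin{proof}
Given $(y,S)$, let $F$ be the component of $N^S$ through $y$. It is smooth and symplectic, and $\mu_N(F) \subseteq \g^S$. The components of $\mu_N$ along $\mf s$ are constant on $F$, hence zero. So $\mu_N|_F$ is a moment map for $G^S/S$, and $Y_\Omega \cap F$ is cut out in $F$ by $\dim\g^S - \dim S$ equations. By Lem.~\ref{lem:rank}~(1), applied in $F$, each component $Y'$ of $Y_\Omega \cap F$ satisfies
\begin{equation}\label{eq:h}
h(Y') \geq \tfrac12\dim F - \dim\g^S + \dim S = e - f(y,S) + \dim S.
\end{equation}
Let $Y_S \subseteq Y_\Omega^S$ be the open subset where the stabilizer in $G^S/S$ is finite. There $\mu_N|_F$ is a submersion onto $(\g^S/\mf s)^*$, so its zero fibre is coisotropic of the expected dimension. Hence~\eqref{eq:h} is an equality for the components which meet $Y_S$.

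Suppose that $\mu$ is flat along $Y_\Omega$. By Lem.~\ref{lem:lift}~(2), applied on affine open subsets of $N$, every component $Z$ of $Y_\Omega$ is coisotropic. Then $h(Z) = e$ by~\eqref{eq:expected}. So $h(Y') \leq e$ by Lem.~\ref{lem:rank}~(2), and~\eqref{eq:h} gives $f(y,S) \geq \dim S$.

Conversely, assume the inequalities. The nonflat points of $\mu^{-1}(C)$ form a closed $G$-stable subset of $\cO$, so it suffices to prove flatness at a point $m$ whose orbit is closed. Let $\Omega$ be the orbit of $\mu(m)$. Since $\cO$ is affine, there is an invariant function $\varphi$ with $\varphi(m) = 1$ which vanishes on $\mu^{-1}(\overline\Omega \setminus \Omega)$. Let $Z$ be a component of $Y_\Omega \cap \{\varphi \neq 0\}$ through $m$; it is $G$-stable.

For $z \in Z$, the closure of $G.z$ in $\cO$ lies in $Y_\Omega$, by the choice of $\varphi$. By the Hilbert--Mumford theorem~\cite[Thm.~4.2]{Bi}, there is a cocharacter $\gamma$ such that $y = \lim_{t\to0}\gamma(t).z$ exists and has a closed orbit. Then $G_y$ is reductive, by Matsushima's theorem. So $y \in Y_S$ for a maximal torus $S$ of $G_y$, possibly trivial. Therefore $Z$ is the union of the constructible sets $G.Z_{\gamma,S}$, where
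\[
Z_{\gamma,S} := \Bigl\{ z \in Z \Bigm| \lim_{t\to0}\gamma(t).z \text{ exists and lies in } G.Y_S \Bigr\},
\]
and where $\gamma$ and $S$ run over the cocharacters and subtori of $T$.

This is a countable union, so one of its members is dense. Choose an irreducible locally closed $Z' \subseteq Z_{\gamma,S}$ with $G.Z'$ dense in $Z$. The set $p(Z')$ of limits lies in $\overline{G.Y'}$ for some component $Y'$ of $Y_S$. Now Lem.~\ref{lem:rank} and the equality case of~\eqref{eq:h} yield
\[
h(Z) = h(Z') = h(p(Z')) \leq h(G.Y') = h(Y') \leq e.
\]
Thus $\dim Z \leq \frac12\dim N + e$, and $\mu$ is flat at $m$.
\end{proof}

\begin{lemm}\label{lem:maximal}
Let $y \in Y_\Omega$. If $f(y,S) \geq 1$ for all tori $S \subseteq G_y$ which are conjugate to some $S_Q$, then $f(y,S) \geq \dim S$ for all tori $S \subseteq G_y$.
\end{lemm}

\begin{proof}
Postponed to \S~\ref{proof:maximal}.
\end{proof}

\subsection{Surjectivity}\label{sec:surj}

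We prove $(1) \Rightarrow (2)$ in Thm.~\ref{thm:numerical}; the implication $(2) \Rightarrow (3)$ is clear. If all $\chi_Q$ are negative, then $\mu$ is flat by Thm.~\ref{thm:exact}.

Suppose that $x \in X$ is fixed by a nontrivial torus. By Lem.~\ref{lem:cotangent}~(3), so is some $m \in \pi^{-1}(x)$. All the coefficients of $m$ then lie in a proper Levi subalgebra, so that $m$ and $x$ are fixed by a conjugate of some $S_Q$. On the other hand, Lemm.~\ref{lem:fixed} and~\ref{lem:cotangent}~(3) give
\[
\codim X^{S_Q} = 2\dim\mf u_Q - \chi_Q > \dim G/L_Q,
\]
whence $G.X^{S_Q}$ is not dense. Thus a general $x \in X$ is unipotent. As $\mu$ is flat, Lem.~\ref{lem:cotangent}~(2) forces $\g_x = 0$. Then $\mu(\pi^{-1}(x)) = \g$, by Lem.~\ref{lem:cotangent}~(1). \qed

\subsection{One maximal torus}\label{sec:converse}

We prove $(3) \Rightarrow (1)$ in Thm.~\ref{thm:numerical}, assuming that $L_{b,s_b} = T$ for some $b \in \bm a$. Then $B := P_b$ is a Borel subgroup of $K := K_b$, and
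\[
X \simeq G \times^B X', \qquad X' := V_b \times \prod_{a \neq b} X_a.
\]
So $G$-orbits in $X$ correspond to $B$-orbits in $X'$, with the same stabilizers and codimensions. The point is that the whole of $K$ acts on $X'$.

\subsubsection{}

The \emph{complexity} of an irreducible $B$-variety is the codimension of a general orbit. Its \emph{rank} is the rank of the lattice of weights of its $B$-semi-invariant rational functions. The theorem of Vinberg and Knop states that neither invariant increases on passing from an irreducible $K$-variety to a $B$-stable irreducible closed subvariety (\cite{Vi}, \cite[\S~2]{Kn}; cf.~\cite[\S~5]{Ti}).

\subsubsection{}

We first show that a general point of $X$ has a finite stabilizer. Let $\Lambda_b$ vary in $\mf t$. The twisted cotangent bundles of $X$ form a smooth family, whose total space maps to $\g \times \mf t$. By (3) and the dimension criterion, this map is flat at a point above $(0,\Lambda_b)$, so its image contains a neighbourhood of $(0,\Lambda_b)$. Hence we can find $\Lambda_b^\circ \in \mf t$, regular in $\mf k$, whose zero fibre $Y^\circ$ is nonempty and such that
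\[
(\Lambda^\circ_b|\gamma_b) + \sum_{a \neq b} (\Lambda_a|\gamma_a) \neq 0
\]
for all cocharacters $\gamma_a$ of $T$ with $\gamma_b \neq 0$. Indeed, this only excludes countably many affine hyperplanes.

Let $m \in Y^\circ$ and $x = \pi(m)$, so that the character $\lambda_x$ for the new residue vanishes. A nontrivial cocharacter of $G_x$ would give a nontrivial cocharacter of each $P_a$, conjugate in $P_a$ to one of $T$, against the choice of $\Lambda_b^\circ$. So $x$ is unipotent. By~\eqref{eq:model}, the subgroup $G_m \subseteq G_x$ is also conjugate into $T$, and therefore finite. Hence $\dim Y^\circ = \dim\cO - \dim G$.

The $B$-orbit in $X'$ corresponding to $x$ has rank $\dim T$. So $X'$ has rank $\dim T$, and a general point of $X$ is unipotent. Now Lem.~\ref{lem:cotangent}~(2), applied to $Y^\circ$, shows that its stabilizer is finite.

\subsubsection{}

Thus $X'$ has complexity $\dim X - \dim G$. Consider the component $F := \pi(\cO_{Q,\bw})$ of $X^{S_Q}$. At a general $x \in F$ the tangent space of $\overline{G.F}$ is $\g.x + T_xF$. Moreover $\g.x \cap T_xF = \mf l_Q.x$ has dimension at most $\dim L_Q - 1$. So a general orbit in $\overline{G.F}$ has codimension at least $\dim F - \dim L_Q + 1$, and the bound on complexity gives
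\[
\dim F - \dim L_Q + 1 \leq \dim X - \dim G.
\]
This reads $\codim F > 2\dim\mf u_Q$, i.e., $\chi(Q,\bw) < 0$. \qed

\subsection{Large polar divisors}\label{sec:large}

We prove Cor.~\ref{cor:large}. One has $d_a(\alpha) = s_a$ whenever $\alpha(A_{a,s_a-1}) \neq 0$. So Lem.~\ref{lem:roots} below gives
\[
\chi_Q \leq \Bigl(2 - \frac{|D|}{r}\Bigr)\dim\mf u_Q,
\]
and Thm.~\ref{thm:numerical} applies. Optimality is shown in Exmp.~\ref{ex:minimal}. \qed

\begin{lemm}\label{lem:roots}
Suppose that $\Phi$ is irreducible of rank $r$, and let $x,y \in \mf t$ be nonzero. Among the roots which do not vanish on $x$, a proportion at least $1/r$ do not vanish on $y$.
\end{lemm}

\begin{proof}
Postponed to \S~\ref{proof:roots}.
\end{proof}

\section{Quantization of wild de Rham spaces}\label{sec:quantum}

\subsection{Flat moment maps}\label{sec:torsion}

Let $A$ be an equivariant quantization. It is complete with Noetherian reduction, so it is Noetherian and $J$ is closed. The Reynolds operators modulo the powers of $\hbar$ define a $\C[[\hbar]]$-linear projection $A \to A^G$ preserving $J$. Hence $A_{\rm red} = (A/J)^G$ is a direct summand of $A/J$, and $A_{\rm red}/\hbar A_{\rm red} = \C[Y]^G$.

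So $A_{\rm red}$ is a flat deformation quantization of $\MdR$ whenever $A/J$ is torsion-free. Thm.~\ref{thm:quantum}~(1) now follows from Thm.~\ref{thm:exact} and Lem.~\ref{lem:lift}~(1). The rest of this section proves Thm.~\ref{thm:quantum}~(2).

\subsection{Half-densities}\label{sec:half}

We use twisted differential operators, cf.~\cite[\S~2]{BB}. The character $(\Lambda_a)_a$ is a linear combination of differentials of characters of $\prod_a P_a$. Accordingly, $\pi$ is the twisted cotangent bundle attached to a formal product $\bigotimes_j \mc L_j^{c_j}$ of $G$-equivariant line bundles on $X$, with $c_j \in \C$.

Let $\mc D$ be the sheaf of $\hbar$-differential operators on $\bigotimes_j \mc L_j^{c_j/\hbar} \otimes \omega_X^{1/2}$, where $\omega_X$ is the canonical bundle. Concretely, local generators $\sigma_j$ of $\mc L_j$ and $v$ of $\omega_X$ identify $\mc D$ with the $\C[\hbar]$-algebra of operators generated by functions and by the $\hbar\zeta$, for vector fields $\zeta$. Multiplying these generators by units $u_j$ and $u$ changes the identification by
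\[
\hbar\zeta \longmapsto \hbar\zeta + \sum_j c_j\frac{\zeta(u_j)}{u_j} + \frac\hbar2\,\frac{\zeta(u)}{u}.
\]
One has $\mc D/\hbar\mc D = \pi_*\mathscr O_{\cO}$. If $z \in \g$ acts on functions by the vector field $z_X$, then
\begin{equation}\label{eq:comoment}
\hmu(z) := \hbar z_X + \sum_j c_j\frac{z.\sigma_j}{\sigma_j} + \frac\hbar2\,\frac{z.v}{v}
\end{equation}
is a global section which lifts $\mu^*(z)$ and generates the action of $z$.

Both the morphism $\pi$ and the variety $\cO$ are affine, so $H^1(X,\mc D/\hbar\mc D) = 0$. Therefore
\[
A := \varprojlim_n H^0(X,\mc D/\hbar^n\mc D)
\]
is an equivariant quantization of $\cO$: this is the \emph{half-density quantization}. The completed tensor product of the analogous algebras for the $X_a$ maps to $A$, and this map is bijective because it is so modulo $\hbar$.

\subsection{The zero fibre}

The following argument reduces to torus actions, where the result is known (cf.~\cite{Bu}).

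\begin{prop}\label{prop:reduced}
If $\nu \geq 1$, then $Y$ is reduced, and the identity component of $G_y$ is a torus for all $y \in Y$.
\end{prop}

\begin{proof}
Take $b$ and $K$ as in \S~\ref{sec:converse}. Let $\psi$ be the $K$-moment map of $N' := T^*V_b \times \prod_{a\neq b}\cO_a$. Solving $\mu = 0$ for the variable $\eta$ of~\eqref{eq:model} gives an isomorphism of schemes
\[
Y \simeq G \times^T \psi^{-1}(-\Lambda_b).
\]
This proves the second claim.

Let $\mf t_{\rm reg} \ni -\Lambda_b$ be the set of elements of $\mf t$ which are regular in $\mf k$, and put $\mf m = [\mf t,\mf k]$. At a point $n$ of $N'' := \psi^{-1}(\mf t_{\rm reg})$, the differential of $\psi$ maps $\mf m.n$ isomorphically onto $\mf m$. So $N''$ is smooth, and $T_nN'' = (\mf m.n)^\perp$ is complementary to $\mf m.n$. Thus $N''$ is symplectic, with $T$-moment map $\psi$.

Let $S$ be the identity component of the stabilizer of $n$ in $T$, and choose a complement of $\mf s$ in $\mf t$. The components $t_i$ of $\psi - \psi(n)$ along this complement are $S$-invariant, Poisson-commute, and have independent differentials at $n$. By the equivariant Darboux--Carath\'eodory theorem, they extend to formal Darboux coordinates $(t_i,\theta_i,x_j,y_j)$ which are $S$-eigenfunctions. The components of $\psi - \psi(n)$ along $\mf s$ are then linear combinations of the products $x_jy_j$.

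So the fibre of $\psi$ through $n$ is formally the preimage of a linear subspace under the map $(t_i,\theta_i,x_j,y_j) \mapsto (t_i,x_jy_j)$. This map is flat with reduced fibres, hence the preimage is reduced.
\end{proof}

\subsection{Invariant vectors}

Let $A$ be the half-density quantization, and write $\bar f \in \C[\cO]$ for the class of $f \in A$. The key step is local.

\begin{prop}\label{prop:local}
Let $y$ be a smooth point of the scheme $Y$, such that the identity component $S$ of $G_y$ is a torus. If $f \in A$ and $\hbar^l f \in J$ for some $l$, then $\bar f(y) = 0$.
\end{prop}

\begin{proof}
We construct a torsion-free $A$-module $\mc E$, supported on a Lagrangian germ through $y$, and a vector in it which is killed by $\hmu(\g)$ and does not vanish at $y$.

\emph{Step 1: the Lagrangian.} Put $x = \pi(y)$ and $\Gamma = Y \cap \pi^{-1}(G.x)$. By Lem.~\ref{lem:cotangent}~(1), $\Gamma$ is a torsor under the conormal bundle of $G.x$, hence smooth of dimension $n := \dim X$. It is swept out under $G$ by a subset of the Lagrangian $\pi^{-1}(x)$, so it is Lagrangian by Lem.~\ref{lem:rank}~(3).

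Since $Y$ is smooth near $y$, the rank of $d\mu$ is constant on $Y$ near $y$, and so is $\dim\g_{y'}$. Any $z \in \mf s$ thus extends to a local section $y' \mapsto z(y') \in \g_{y'}$. Differentiating $z(y').y' = 0$ shows that $z$ maps $T_yY$ into $\g.y$. So $S$ acts trivially on $T_y\Gamma/\g.y$. The weights of $\g.y \simeq \g/\mf s$ sum to zero, whence
\begin{equation}\label{eq:trace}
\operatorname{tr}(z \mid T_y\Gamma) = 0, \qquad z \in \mf s.
\end{equation}

\emph{Step 2: coordinates.} Choose formal coordinates $q_1,\dots,q_n$ at $x$, with $z.q_i = \epsilon_i(z)q_i$ for $z \in \mf s$, such that $G.x = \{q_{k+1} = \dots = q_n = 0\}$. Trivialize $\mc D$ by $v = dq_1 \wedge\dots\wedge dq_n$ and by $S$-eigensections $\sigma_j$. This gives a morphism $A \to \C[[q]][p][[\hbar]]$, where $p_i = \hbar\,\partial/\partial q_i$. By~\eqref{eq:comoment},
\begin{equation}\label{eq:weyl}
\hmu(z) = \sum_i \epsilon_i(z)\bigl(q_ip_i + \tfrac\hbar2\bigr), \qquad z \in \mf s,
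\end{equation}
up to a complex constant. That constant is $(\mu(y)|z) = 0$.

The Lagrangian $\Gamma$ has equations $q_i = 0$ for $i > k$, and $p_i = \partial\phi_0/\partial q_i$ for $i \leq k$, with $\phi_0(q_1,\dots,q_k)$ an $S$-invariant series. The series $\phi := \phi_0 + \sum_{i>k} p_i(y)q_i$ is also invariant, since $S$ fixes $y$. Replace each $p_i$ by $p_i - \partial\phi/\partial q_i$. This preserves both the commutation relations and~\eqref{eq:weyl}. Now $y$ is the origin, and $\Gamma = \{p_1 = \dots = p_k = q_{k+1} = \dots = q_n = 0\}$.

\emph{Step 3: the module.} Let
\[
\mc E := \C[[q_1,\dots,q_k,p_{k+1},\dots,p_n]][[\hbar]],
\]
where $p_i$ acts by $\hbar\,\partial/\partial q_i$ for $i \leq k$, and $q_i$ acts by $-\hbar\,\partial/\partial p_i$ for $i > k$. This is an $A$-module, and $\mc E/\hbar\mc E$ is the completed local ring of $\Gamma$ at $y$. As $\mu$ vanishes on $\Gamma$, the operators $\rho(z) := \hbar^{-1}\hmu(z)$ define a representation of $\g$ on $\mc E$. Modulo $\hbar$, the operator $\rho(z)$ has order one, and its symbol is the vector field of $z$ on $\Gamma$. For $z \in \mf s$, equation~\eqref{eq:weyl} gives
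\[
\rho(z) = \sum_{i\leq k}\epsilon_i(z)\Bigl(q_i\frac{\partial}{\partial q_i} + \frac12\Bigr) - \sum_{i>k}\epsilon_i(z)\Bigl(p_i\frac{\partial}{\partial p_i} + \frac12\Bigr).
\]
The constant terms cancel by~\eqref{eq:trace}; this is where half-densities are needed. So $\rho(z)$ is a linear vector field.

\emph{Step 4: the vector.} Use these coordinates to identify the germ of $\Gamma$ with that of $T_y\Gamma$. Let $\Sigma \subseteq T_y\Gamma$ be an $S$-stable complement of $\g.y$, and let $\res \colon \mc E \to \mc F := \C[[\Sigma]][[\hbar]]$ be the restriction of formal functions to $\Sigma$. By Step~1 the torus $S$ fixes $\Sigma$ pointwise, so $\res\circ\rho(z) = 0$ for $z \in \mf s$.

Let $z_1,\dots,z_d$ be a basis of a complement of $\mf s$ in $\g$, and consider
\[
\Psi \colon \mc E \longrightarrow \prod_{\bm i \in \mathbb Z_{\geq0}^d}\mc F, \qquad u \longmapsto \bigl(\res \rho(z_1)^{i_1}\cdots\rho(z_d)^{i_d}u\bigr)_{\bm i}.
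\]
The vector fields of the $z_j$ form a basis of the normal bundle of $\Sigma$. Hence $\Psi$ is bijective modulo $\hbar$: it is triangular for the order of vanishing along $\Sigma$, and on the graded pieces it takes normal derivatives. Both sides are complete and torsion-free, so $\Psi$ is bijective.

Let $u \in \mc E$ be the vector with $\res u = 1$ and with all other components of $\Psi(u)$ zero. By the Poincar\'e--Birkhoff--Witt theorem, with the factors from $\mf s$ on the left, $\res\rho(U)u = 0$ for all $U$ in the augmentation ideal of $U(\g)$. Thus $\Psi(\rho(z)u) = 0$ for all $z \in \g$, i.e., $Ju = 0$.

Finally, $\hbar^l f \in J$ gives $fu = 0$. Reducing modulo $\hbar$ and evaluating at $y$ yields $\bar f(y) = 0$.
\end{proof}

\subsubsection{}

We conclude the proof of Thm.~\ref{thm:quantum}~(2). By Prop.~\ref{prop:reduced}, both $Y$ and $\MdR$ are reduced, and Prop.~\ref{prop:local} applies on the smooth locus of $Y$, which is dense. So if $\hbar^l f \in J$, then $\bar f$ lies in the ideal of $Y$, i.e., $f \in J + \hbar f_1$ for some $f_1 \in A$. Then $\hbar^{l+1}f_1 \in J$, and we may iterate. It follows that $f \in \bigcap_n (J + \hbar^nA) = J$. Hence $A/J$ is torsion-free, and \S~\ref{sec:torsion} applies. \qed

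\section{About sharpness}\label{sec:sharp}

\subsection{Moment maps}

All the examples have simple poles. For $G = \SL_{r+1}$, let $H \in \mf t$ be the traceless part of $\operatorname{diag}(1,0,\dots,0)$. If $\Lambda_a = \lambda_aH$ with $\lambda_a \neq 0$, then $X_a = \mathbb P^r$.

\begin{exem}\label{ex:minimal}
Take $2r$ such poles, with $\sum_a\lambda_a = 0$, and let $Q$ have blocks of sizes $r$ and $1$. Exactly one of the $r$ roots in $\Phi_Q$ is nonzero on $H$. So for $\bw = (1,\dots,1)$ one has $\chi(Q,\bw) = 0$ and $0 \in \mu(\cO_{Q,\bw})$. By Thm.~\ref{thm:exact} the moment map is not flat, and the bound of Cor.~\ref{cor:large} is optimal.

Now take $r = 2$, and four poles with $\sum_a\lambda_a \neq 0$. For either $Q$, one or both of the two roots in $\Phi_Q$ are nonzero on $w_aH$. So $\chi(Q,\bw) \leq 0$, with equality only if there is just one such root at each pole. In that case $\tau(Q,\bw) = \pm\sum_a\lambda_a \neq 0$, whence $[\xi,\mf u_Q] \neq 0$ by Rmk.~\ref{rmk:trace}. Thus $\mu$ is flat. It is surjective by Lem.~\ref{lem:cotangent}~(1), as four general points of $\mathbb P^2$ have a finite stabilizer.

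So for $\nu = 0$ faithful flatness depends on the residues, and not only on the fission sequences. In particular, the hypothesis $\nu \geq 1$ in Thm.~\ref{thm:numerical} cannot be dropped.
\end{exem}

\subsection{Quantum reductions}

The next two examples prove Thm.~\ref{thm:quantum}~(3). In both, $Y$ is nonempty and $J$ contains a power of $\hbar$, so that $A_{\rm red}$ is a nonzero torsion module.

\begin{exem}\label{ex:sl2}
Take $G = \SL_2$, with positive root $\alpha$, and two poles with residues $\pm\Lambda \neq 0$. Then $\nu = 2$. Quantize both orbits by the $\ast$-product of~\cite[\S~4]{CRY}, using the same pair of Borel subgroups. By the formula in \S~4.3 of op.~cit.\ for the product with a linear function, the two Casimir elements are the scalars $(\Lambda|\Lambda) \pm \hbar\,\alpha(\Lambda)$. For an orthonormal basis $(z_i)$ of $\g$, their difference is
\[
\sum_i \bigl(\hmu_1(z_i) - \hmu_2(z_i)\bigr)\bigl(\hmu_1(z_i) + \hmu_2(z_i)\bigr) \in J.
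\]
Hence $\hbar \in J$.
\end{exem}

\begin{exem}
Take $G = \SL_3$, and three poles with residues $\lambda_aH \neq 0$ such that $\sum_a\lambda_a = 0$. Then $\nu = 0$. After inverting $\hbar$, the half-density quantization of $\cO_a$ involves differential operators on $\mathscr O_{\mathbb P^2}(k_a)$, where $k_a = \pm\lambda_a/\hbar - 3/2$ with a sign independent of $a$. In homogeneous coordinates on the $a$-th plane put $E^a_{ij} = x_i\,\partial/\partial x_j$, so that $\sum_i E^a_{ii} = k_a$. Then $J[\hbar^{-1}]$ contains the elements
\[
E^1_{ij} + E^2_{ij} + E^3_{ij} - c\,\delta_{ij}, \qquad c := \tfrac13(k_1+k_2+k_3) = -\tfrac32.
\]

The Capelli determinant is a central element of $U(\mf{gl}_3)$, acting by $(m_1+2)(m_2+1)m_3$ on modules of highest weight $(m_1,m_2,m_3)$. By Capelli's identity~\cite{HU}, it vanishes when evaluated on $E^1 + E^2$, since only two vector variables occur. Modulo $J[\hbar^{-1}]$, this evaluation equals its image under the antihomomorphism $E_{ij} \mapsto c\,\delta_{ij} - E^3_{ij}$. That image is a scalar, polynomial in $c$ and $k_3$. It can therefore be computed on $(\operatorname{Sym}^{k_3}\C^3)^* \otimes \det^c$, of highest weight $(c,c,c-k_3)$. We obtain
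\[
(c+2)(c+1)(c-k_3) = \pm\frac{\lambda_3}{4\hbar} \in J[\hbar^{-1}].
\]
Hence $J$ contains a power of $\hbar$.
\end{exem}

\begin{rema}\label{rmk:ds}
Given any normal forms for $G$, pass to $G \times \SL_2$ and add the two poles of Exmp.~\ref{ex:sl2} in the second factor. The new moment map is flat along its zero fibre if and only if the original $Y$ is empty. So any criterion for flatness along the zero fibre, valid for all semisimple groups, must involve a Deligne--Simpson problem, as Thm.~\ref{thm:exact} does.
\end{rema}

\appendix

\section{Deferred proofs}\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:maximal}}\label{proof:maximal}

Write $f(S) = f(y,S)$. The variety $N$ lies in a direct sum of copies of $\g$. So the identity component of the centre of $G^S$ fixes $y$, contains $S$, and has the same value of $f$. We may thus assume that $S$ is the connected centre of a Levi subgroup. We argue by induction on $k = \dim S$. The case $k = 0$ is trivial, and $k = 1$ is the hypothesis.

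Let $k \geq 2$, and let $\ell_1,\dots,\ell_n \subseteq \mf s^*$ be the distinct lines spanned by nonzero weights of $\g$. They span $\mf s^*$, so $n \geq 2$. The subtorus $S_j \subseteq S$ annihilated by $\ell_j$ is the connected centre of a Levi subgroup, of dimension $k-1$. So $f(S_j) \geq k-1 > 0$.

The integer $m_j := f(S) - f(S_j)$ is the contribution to $f(S)$ of the nonzero weights on $\ell_j$. Hence $\sum_j m_j = f(S)$, and
\[
(n-1)f(S) = \sum_j f(S_j) > 0.
\]
Thus some $m_j$ is positive, and $f(S) = f(S_j) + m_j \geq k$. \qed

\subsection{Proof of Lem.~\ref{lem:roots}}\label{proof:roots}

Identify $\mf t$ with $\mf t^*$. Only the sets of roots vanishing on $x$ and on $y$ matter, so we may assume that both vectors are real. Let $\Theta$ be the set of roots orthogonal to neither, $\Xi$ the set of those orthogonal to $y$ only, and $\Upsilon$ the set of those orthogonal to $x$ only. We must show that $|\Xi| \leq (r-1)|\Theta|$.

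The span of $\Theta \cup \Upsilon$ is nonzero and stable under all reflections, hence equal to $\mf t$. So there is a basis $y,\beta_1,\dots,\beta_{r-1}$ of $\mf t$ such that: (i) $\beta_1,\dots,\beta_k \in \Upsilon$; (ii) the span of $y,\beta_1,\dots,\beta_k$ contains $\Upsilon$; and (iii) $\beta_{k+1},\dots,\beta_{r-1} \in \Theta$. Partition $\Xi$ into subsets $\Xi_1,\dots,\Xi_{r-1}$, according to the least $i$ with $(\alpha|\beta_i) \neq 0$. It suffices to show that $|\Xi_i| \leq |\Theta|$.

If $i \leq k$, the reflection in $\beta_i$ maps $\Xi_i$ injectively into $\Theta$.

If $i > k$, then any $\alpha \in \Xi_i$ is orthogonal to $\Upsilon$. The reflected root $s_\alpha(\beta_i)$ has the same nonzero pairing with $y$ as $\beta_i$, and it is not orthogonal to $\alpha$. So it lies in $\Theta$. The pair $\pm s_\alpha(\beta_i)$ determines $s_\alpha(\beta_i)$, by the pairing with $y$, and therefore it determines $\pm\alpha$. This injects $\Xi_i/\{\pm1\}$ into $\Theta/\{\pm1\}$. \qed

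\end{document}
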